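\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\title{A Short Proof that the Integers Can Be Permuted to Avoid Monotone Arithmetic Progressions of Length 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was proved in (Adenwalla, 2024) that some permutation of the integers has no monotone arithmetic progression of length $5$. We give a self-contained proof of this in three short paragraphs, with no induction and no checking of small cases. The integers are grouped by their number of digits, and the groups are listed alternately in the classical binary order and in its reverse. The last four terms of a progression would have to change direction twice in this order, within a stretch of the permutation that changes direction only once. The argument also extends to every countably infinite set of real numbers.
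\end{abstract}

\section{Introduction}

By a permutation of a countably infinite set we mean a sequence $p_1,p_2,p_3,\ldots$ in which each element of the set occurs exactly once. A \emph{$k$-AP}, or monotone arithmetic progression of length $k$, in such a sequence is a subsequence of the form $a,a+d,\ldots,a+(k-1)d$, where $d\neq0$ may have either sign. Davis, Entringer, Graham and Simmons \cite{Davis77} showed that $3$-APs are unavoidable in permutations of the positive integers, while $5$-APs are avoidable. Ho \cite{Ho26} recently showed that $4$-APs are avoidable there too. For the set of all integers, Geneson \cite{Geneson19} avoided $6$-APs and Adenwalla \cite[Theorem 1]{Adenwalla24} avoided $5$-APs. As far as we know, Adenwalla's theorem is still the best result for the integers and his proof is the only one in the literature. We give a much shorter proof.

The permutation in \cite{Adenwalla24} consists of finite blocks of geometrically growing size. They are generated recursively from a $14$-term first block, and consecutive blocks run through the residue classes mod $8$ in opposite orders. One induction shows that each block avoids $3$-APs. The proof then separates three cases according to the positions of the second and third terms of a progression. The main case divides into three more according to $d$ mod $8$, one of which needs a second induction. Several finite configurations are checked by hand along the way.

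We keep Adenwalla's plan of trapping four terms in two consecutive, oppositely arranged blocks. The difference is that we arrange every block by a single linear order on $\mathbb{Z}$, read forwards or backwards. Every arithmetic progression zigzags in this order, whereas two consecutive blocks change direction only once. This one observation replaces both inductions and all of the cases.

The order we use is that of Ardal, Brown and Jungi\'c \cite{Ardal11}, which extends the parity recursion of \cite{Davis77} to all of $\mathbb{Z}$. Playing this order against its reverse to exclude $4$-APs is also a known device. Geneson \cite[proof of Lemma 5.6]{Geneson26} uses it to obtain dense sets of integers that can be permuted to avoid $4$-APs, and Ho \cite[Lemma 1]{Ho26} uses it to start his induction. Our contribution is to notice that alternating the two orders by magnitude already gives Adenwalla's theorem, and to verify this by counting changes of direction. The proof of Theorem \ref{main} quotes no earlier result.

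\section{5-AP Free Permutations}

We write $x\bmod m$ for the remainder of $x$ in $\{0,1,\ldots,m-1\}$, also when $x$ is negative. Attach to each integer $x$ the sequence
$$(x\bmod 2,\ x\bmod 4,\ x\bmod 8,\ \ldots).$$
Distinct integers have distinct sequences, as only $0$ is divisible by every power of $2$. Write $x\prec y$ when the sequence of $x$ is lexicographically smaller than that of $y$. This is a linear order on $\mathbb{Z}$, called the \emph{binary order}.

\begin{theorem}[\cite{Adenwalla24}]\label{main}
The integers can be permuted to avoid $5$-APs.
\end{theorem}

\begin{proof}
Let the \emph{block} $X_i$ consist of the integers with exactly $i$ decimal digits, where signs are ignored and $0$ has one digit. List $X_i$ in $\prec$-increasing order if $i$ is odd and in $\prec$-decreasing order if $i$ is even. The blocks are finite and partition $\mathbb{Z}$, so their concatenation
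$$P=X_1,X_2,X_3,\ldots$$
is a permutation of the integers. Suppose that $a_1,a_2,a_3,a_4,a_5$ is a $5$-AP in $P$ with common difference $d$.

Let $m$ be the least power of $2$ that does not divide $d$. The terms $a_j$ agree modulo every smaller power of $2$, and they alternate between two remainders mod $m$ because $d\equiv m/2\pmod m$. Hence
\begin{equation}\label{zigzag}
a_2\prec a_3\succ a_4\prec a_5\qquad\text{or}\qquad a_2\succ a_3\prec a_4\succ a_5,
\end{equation}
so the sequence $a_2,a_3,a_4,a_5$ changes direction twice with respect to $\prec$.

Let $X_i$ be the block containing $a_2$. Since $a_1$ comes before $a_2$, we have $|a_1|,|a_2|<10^i$. Thus $|d|<2\cdot10^i$, and $a_3,a_4,a_5$ have absolute value less than $7\cdot10^i<10^{i+1}$. They come after $a_2$, so $a_2,a_3,a_4,a_5$ is a subsequence of $X_i,X_{i+1}$. It therefore consists of a $\prec$-monotone run from $X_i$ followed by a possibly empty run from $X_{i+1}$ in the opposite direction. Whichever way the step between the two runs goes, such a sequence changes direction at most once. This contradicts \eqref{zigzag}.
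\end{proof}

For illustration, the permutation begins
$$\underbrace{0,8,-8,4,-4,2,-6,6,-2,1,9,-7,5,-3,3,-5,7,-9,-1}_{X_1},\ -65,63,-33,95,-97,31,\ldots.$$

The proof needs only an order in which progressions zigzag, and finite blocks that grow quickly enough, so it applies beyond the integers. K\'arolyi and Komj\'ath \cite[Lemma 8]{Karolyi17} used closures of finite sets to permute the rationals so as to avoid $6$-APs. Choosing our blocks in that way lowers $6$ to $5$. Here we quote the theorem of Ardal, Brown and Jungi\'c \cite{Ardal11} that $\mathbb{R}$ has a linear order $\prec$ in which $x\prec x+d\prec x+2d$ holds for no real $x$ and $d\neq0$.

\begin{theorem}\label{reals}
Every countably infinite set of real numbers can be permuted to avoid $5$-APs.
\end{theorem}

\begin{proof}
Let the set be $S=\{s_1,s_2,\ldots\}$ and let $\prec$ be the order just quoted. As $d$ may have either sign, no three consecutive terms of a progression are $\prec$-increasing or $\prec$-decreasing. So \eqref{zigzag} holds for every progression of length $5$. Put $F_0=\emptyset$ and
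$$F_i=\{s_i\}\cup\bigl(S\cap\{a+j(b-a): a,b\in F_{i-1},\ j=0,1,2,3,4\}\bigr)\qquad(i\geq1).$$
These sets are finite and nested, and their union is $S$. List $X_i=F_i\setminus F_{i-1}$ in $\prec$-increasing order for odd $i$ and in $\prec$-decreasing order for even $i$. Suppose that $a_1,\ldots,a_5$ is a $5$-AP in the permutation $X_1,X_2,\ldots$ of $S$, with $a_2$ in $X_i$. Then $a_1,a_2\in F_i$, so all five terms lie in $F_{i+1}$. Hence $a_2,a_3,a_4,a_5$ is a subsequence of $X_i,X_{i+1}$ and changes direction at most once, contradicting \eqref{zigzag}.
\end{proof}

\section{Open Questions}

The permutation $P$ contains the $4$-AP $0,40,80,120$, so it does not answer the main remaining question.

\begin{question}[\cite{Adenwalla24,Thompson26}]\label{four}
Can the integers be permuted to avoid $4$-APs?
\end{question}

Ho's construction for the positive integers \cite{Ho26} relies on the fact that a term of a progression of nonnegative integers is at most twice the preceding term, provided that term is not the first. This fails in $\mathbb{Z}$. Thompson \cite{Thompson26} has shown that a permutation of the integers can avoid all $4$-APs whose first term lies in a prescribed finite set.

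\begin{question}
Can the rationals be permuted to avoid $4$-APs?
\end{question}

A positive answer would also settle Question \ref{four}, by passing to the subsequence of integers. A negative answer would show that the length $5$ in Theorem \ref{reals} is best possible.

\end{document}
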